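\documentclass[11pt]{amsart}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Sp{\mathrm{Sp}}
\def\tr{\mathrm{tr}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians and points of order $4$]
{Endomorphisms of hyperelliptic jacobians and points of order $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This note gives a short proof of Zarhin's theorem on the endomorphisms of
the jacobian $J$ of a hyperelliptic curve
$$C_f: y^2=f(x).$$
The theorem \cite[Th.~2.1]{ZarhinP} says that, in characteristic $p>2$, the
ring $\End(J)$ of geometric endomorphisms is $\Z$ whenever $f$ has even
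degree $n\ge 10$ and Galois group $\Sn$ or $\An$. Our proof treats all
$n\ge 7$, of either parity, and all characteristics other than $2$ at once.
The additional cases are also theorems of Zarhin
\cite{ZarhinMRL,ZarhinMMJ,ZarhinSMF}; only the proof is new.

Zarhin's argument has two stages. In \cite{ZarhinMRL} he determines the
$\An$-stable algebras of operators on the group $J_2$ of $2$-torsion points,
and deduces that $J$ is supersingular unless $\End(J)=\Z$. In \cite{ZarhinP}
he excludes supersingularity by means of results on the degrees of the
ordinary, $2$-modular and projective representations of $\An$. His later
treatment of small degrees \cite{ZarhinSMF} keeps the two stages and uses the
rational group algebras of $\mathrm{SL}_2(\F_5)$ and $\mathrm{SL}_2(\F_7)$.

Here neither stage is needed. We lift the permutation $(12)(45)$ to the
$4$-torsion and compute the square of the lift, using Sylow's theorem and the
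Cayley--Hamilton identity for $2\times2$ matrices. This yields explicit
operators of rank $2$ on $J_2$ that commute with $\End(J)$, and only scalars
commute with all of them.

The closest earlier argument is due to Yelton \cite{Yelton}, who proved that
for $n\ge5$ a closed subgroup of $\Sp_{2g}(\Z_2)$ whose reduction contains the
standard copy of $\Sn$ is open. This implies $\End(J)=\Z$ if the Galois group
of $f$ is still $\Sn$ after the $2$-power roots of unity are adjoined. He
begins by squaring a lift of a transposition modulo $4$
\cite[Lemma~3.1]{Yelton}, and notes that his method does not seem to adapt
easily to $\An$ \cite[Remark~1.3(b)]{Yelton}. Our Lemma~\ref{lift} is a
substitute for that first step which needs only even permutations. The passage
from level $2$ to level $4$ by squaring is a standard device in lifting
problems (see \cite[Lemma~6]{LSTX}). Reduction of $\End(J)$ modulo $2$, the
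Weil pairing and Minkowski's lemma all appear already in Zarhin's papers.

\section{Main result}
In what follows $K$ is a field with $\fchar(K)\ne2$ and algebraic closure
$K_a$, and $\Gal(K)=\Aut(K_a/K)$. For an abelian variety $X$ over $K$, let
$\End(X)$ be its ring of $K_a$-endomorphisms and $X_m$ the kernel of
multiplication by $m$ in $X(K_a)$. We use two basic facts
\cite[\S19]{MumfordAV}: the group $\End(X)$ is free abelian of finite rank,
and for $m=2,4$ an endomorphism that kills $X_m$ lies in $m\End(X)$.

\begin{thm}[Zarhin]
\label{main}
Let $f(x)\in K[x]$ be a separable polynomial of degree $n\ge7$ with Galois
group $\Sn$ or $\An$, and let $J$ be the jacobian of the curve $y^2=f(x)$.
Then $\End(J)=\Z$.
\end{thm}

\begin{exs}
Let $k$ be an algebraically closed field of characteristic $p>2$ and let
$K=k(z)$.
\begin{enumerate}
\item
If $p\nmid n(n-1)$, then $x^n-x+z$ has Galois group $\Sn$ over $K$, so the
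theorem applies to it for $n\ge7$; see \cite[\S2]{ZarhinP}.
\item
The theorem fails for $n=5$. If $p=3$, then $x^5-zx^3+1$ has Galois group
$\A_5$ and the corresponding jacobian is supersingular \cite{ZarhinSMF}.
\end{enumerate}
\end{exs}

It is enough to prove the following statement about points of order $2$.

\begin{thm}
\label{main2}
Under the assumptions of Theorem \ref{main}, every $u\in\End(J)$ acts on
$J_2$ as $0$ or $1$.
\end{thm}

Indeed, $u$ or $u-1$ then lies in $2\End(J)$. So $\End(J)/2\End(J)=\F_2$, and
the ring $\End(J)$ has rank $1$, i.e., equals $\Z$.

\begin{rem}
\label{root}
Adjoining $\sqrt{-1}$ to $K$ replaces the Galois group of $f$ by a subgroup
of index at most $2$, which still contains $\An$. We may therefore assume
that $\sqrt{-1}\in K$.
\end{rem}

\section{Proof of Theorem \ref{main2}}
Let $\alpha_1,\dots,\alpha_n$ be the roots of $f$. Let $Q$ be the
$\F_2$-vector space of subsets of $\{1,\dots,n\}$ of even cardinality, with
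symmetric difference as addition, where for even $n$ each subset is identified
with its complement. It carries the bilinear form
$\langle S,S'\rangle=\#(S\cap S')\bmod 2$. The classes $[ij]$ of the pairs
$\{i,j\}$ span $Q$. They are nonzero and distinct, so $\Sn\subset\Aut(Q)$.
Sending $[ij]$ to the class of the divisor $(\alpha_i,0)-(\alpha_j,0)$ gives
the classical identification of Galois modules $Q=J_2$
(\cite[Ch.~IIIa, \S2]{MumfordTheta}, \cite[\S5]{ZarhinTexel}).

For a $3$-cycle $c=(ijk)$ put $e_{ijk}=c+c^2\in\End(Q)$. Then
\begin{equation}
\label{e}
e_{ijk}(v)=\langle v,[ij]\rangle\,[ik]+\langle v,[ik]\rangle\,[ij].
\end{equation}
(Both sides make sense for arbitrary subsets, are additive, and agree on
one-element sets.) In particular, $e_{ijk}$ is a projector onto the plane
spanned by $[ij]$ and $[ik]$. For distinct $i,j,k,l$ put
$t_{ij,kl}=e_{ijk}+e_{ijl}$. Since $[ik]+[il]=[kl]$, we have
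\begin{equation}
\label{t}
t_{ij,kl}(v)=\langle v,[ij]\rangle\,[kl]+\langle v,[kl]\rangle\,[ij].
\end{equation}
This operator kills $[ij]$ and $[kl]$, so its square is $0$.

If $M$ is a free $\Z/4\Z$-module and $t\in\End(M/2M)$, we write $1+2t$ for the
automorphism $1+2\tilde t$ of $M$, where $\tilde t$ is any lift of $t$. Note
that
\begin{equation}
\label{add}
(1+2t)(1+2t')=1+2(t+t').
\end{equation}
For an abelian variety $X$ we identify $X_4/2X_4$ with $X_2$ through
multiplication by $2$. The theorem follows from three lemmas.

\begin{lem}
\label{lift}
Let $n\ge7$ and let $M$ be a free $\Z/4\Z$-module with a perfect alternating
form and with $M/2M=Q$. Let $H\subset\Sp(M)$ be a subgroup whose image in
$\Aut(Q)$ contains $\An$. Then $1+2t_{ij,kl}\in H$ for all distinct
$i,j,k,l$.
\end{lem}

\begin{lem}
\label{square}
Let $X$ be an abelian variety over $K$. Suppose that some $\sigma\in\Gal(K)$
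acts on $X_4$ as $1+2t$, where $t\in\End(X_2)$ and $t^2=0$. Then every
$u\in\End(X)$ commutes with $t$ on $X_2$.
\end{lem}

\begin{lem}
\label{scalar}
Let $n\ge 7$. An operator on $Q$ that commutes with all the $t_{ij,kl}$ is
$0$ or $1$.
\end{lem}

Indeed, the principal polarization of $J$ gives a perfect alternating Weil
pairing on $J_4$, which is Galois-invariant by Remark \ref{root}. So Lemma
\ref{lift} applies to $M=J_4$ and the image $H$ of $\Gal(K)$ in $\Aut(J_4)$.
By Lemma \ref{square}, each $u\in\End(J)$ commutes on $J_2$ with all the
$t_{ij,kl}$. By Lemma \ref{scalar}, it acts on $J_2$ as $0$ or $1$.

The first two lemmas are proved in Section \ref{four} and the third in
Section \ref{lin}.

\section{Points of order $4$}
\label{four}

\begin{proof}[Proof of Lemma \ref{lift}]
We will show that
\begin{equation}
\label{key}
1+2(e_{123}+e_{456})\in H.
\end{equation}
The numbering is arbitrary, so the same then holds for any two disjoint
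triples. This suffices: as $n\ge7$, there is a triple $B$ disjoint from
$\{i,j,k,l\}$, and by \eqref{add} the product of $1+2(e_{ijk}+e_B)$ and
$1+2(e_{ijl}+e_B)$ is $1+2t_{ij,kl}$.

{\bf Step 1. Choice of lifts} (the Frattini argument).
The kernel $N$ of $H\to\Aut(Q)$ is a $2$-group by \eqref{add}. Let
$D\subset H$ be the preimage of the group of order $9$ generated by $(123)$
and $(456)$. A Sylow $3$-subgroup $P$ of $D$ maps isomorphically onto that
group, and $D=NP$. Let $a,b\in P$ be the lifts of $(123)$ and $(456)$, and let
$s\in H$ be a lift of $(12)(45)$. Conjugation by $(12)(45)$ inverts both
$3$-cycles. So $sPs^{-1}$ is again a Sylow $3$-subgroup of $D$, and is
therefore conjugate to $P$ under $N$. Multiplying $s$ by an element of $N$, we
may assume that $s$ normalizes $P$. Then
$$a^3=b^3=1,\quad ab=ba,\quad sas^{-1}=a^{-1},\quad sbs^{-1}=b^{-1}.$$

{\bf Step 2. Splitting of $M$.}
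The operators
$$\pi_a=1-\tfrac13(1+a+a^2),\qquad \pi_b=1-\tfrac13(1+b+b^2)$$
are self-adjoint idempotents that commute with $a$, $b$, $s$ and each other.
Modulo $2$ they become $e_{123}$ and $e_{456}$, whose product is $0$ by
\eqref{e}. So $\pi_a\pi_b$ is an idempotent divisible by $2$, and hence is
$0$. We obtain an orthogonal decomposition
$$M=\pi_aM\oplus\pi_bM\oplus M_0,\qquad M_0=\ker\pi_a\cap\ker\pi_b,$$
stable under $a$, $b$ and $s$. The summands are free because $\Z/4\Z$ is a
local ring, and the first two have rank $2$.

{\bf Step 3. The square of $s$.}
Consider first $\pi_aM$. Here $s$ preserves a perfect alternating form on a
free module of rank $2$, so $\det s=1$. Also $1+a+a^2=0$ on $\pi_aM$, so
$$s+asa^{-1}+a^2sa^{-2}=(1+a^2+a)s=0.$$
Taking traces gives $3\,\tr(s)=0$, i.e., $\tr(s)=0$. By the Cayley--Hamilton
identity, $s^2=-1$ on $\pi_aM$. In the same way, $s^2=-1$ on $\pi_bM$.

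Next, $M_0/2M_0=\ker e_{123}\cap\ker e_{456}$. By \eqref{e}, its elements are
represented by sets that contain all or none of $1,2,3$ and all or none of
$4,5,6$. Such sets are fixed by $(12)(45)$. Thus $s\equiv1\pmod 2$ on $M_0$,
and $s^2=1$ on $M_0$ by \eqref{add}.

Altogether, $s^2=1-2(\pi_a+\pi_b)=1+2(e_{123}+e_{456})$, which proves
\eqref{key}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
An element $\gamma\in\Gal(K)$ that acts trivially on $X_4$ commutes with every
$u\in\End(X)$. This is a special case of a theorem of Silverberg
\cite[Th.~2.4]{Silverberg}, and we recall the reason. The map
$u\mapsto\gamma u\gamma^{-1}$ is an automorphism of the lattice $\End(X)$. It
has finite order, because a basis of $\End(X)$ is defined over a finite
extension of $K$. It is congruent to $1$ modulo $4$, because
$\gamma u\gamma^{-1}-u$ kills $X_4$. By Minkowski's lemma, an integer matrix
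of finite order that is congruent to $1$ modulo $4$ is the identity.

Now $\sigma$ acts on the Tate module $T_2(X)$ as $1+2\tau$, where $\tau$
reduces to $t$ modulo $2$. Hence $\gamma=\sigma^2$ acts as
$1+4(\tau+\tau^2)$. In particular it is trivial on $X_4$, so it commutes with
$u$. Since $T_2(X)$ is torsion-free, $u$ commutes with $\tau+\tau^2$. Reducing
modulo $2$, we see that $u$ commutes on $X_2$ with $t+t^2=t$.
\end{proof}

\section{Linear algebra}
\label{lin}

\begin{proof}[Proof of Lemma \ref{scalar}]
Let $u$ be such an operator and let $i,j,k,l,m$ be distinct. By \eqref{t},
$t_{ij,kl}$ sends $[km]$ to $[ij]$ and $[im]$ to $[kl]$, and its image is the
plane spanned by $[ij]$ and $[kl]$. So $u$ preserves this plane, and likewise
the plane spanned by $[ij]$ and $[km]$. The two planes are different, since
only the first is orthogonal to $[kl]$. They therefore meet in the line
spanned by $[ij]$, and
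$$u[ij]=\lambda_{ij}[ij]\quad\text{for some }\lambda_{ij}\in\F_2.$$
Applying $u$ to the relation $[ij]+[ik]=[jk]$, in which $[ij]$ and $[ik]$ are
linearly independent, we get $\lambda_{ij}=\lambda_{jk}=\lambda_{ik}$. Hence
all the $\lambda_{ij}$ are equal. Since the $[ij]$ span $Q$, the operator $u$
is $0$ or $1$.
\end{proof}

\end{document}
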